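\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\rr}{\varrho}
\newcommand{\snr}[1]{\lvert #1\rvert}
\newcommand{\nr}[1]{\lVert #1\rVert}
\newcommand{\R}{\mathbb{R}}

\title[Gradient regularity by direct comparison]{Gradient regularity for fully nonlinear equations with double phase degeneracy by direct comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35J60, 35J70, 35B65, 35D40}
\keywords{Degenerate fully nonlinear equations, double phase degeneracy, harmonic replacement}

\begin{document}

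\begin{abstract}
We give a short proof, without compactness arguments or shifted equations, of the interior $C^{1,\gamma}$ estimate for fully nonlinear elliptic equations with double phase degeneracy.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}\label{intro}

We give a direct proof of the H\"older continuity of the gradient for viscosity solutions of
\begin{equation}\label{eq}
\left[\snr{Du}^{p}+a(x)\snr{Du}^{q}\right]F(D^{2}u)=f(x)\quad\mbox{in }\Omega,\qquad a(\cdot)\ge0,\quad 0<p\le q,
\end{equation}
where $F$ is uniformly elliptic and $\Omega\subset\R^{n}$, $n\ge2$, is a bounded domain. The factor in brackets comes from the double phase energies of Zhikov \cite{z}, whose minimizers were studied by Colombo and Mingione \cite{comi}. Equation \eqref{eq} was proposed by De Filippis, and the result we reprove is \cite[Theorem 1]{df}.

\begin{theorem}\label{reg}
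Assume \eqref{ell} and \eqref{ass}, and let $u\in C(\Omega)$ be a viscosity solution of \eqref{eq}. Then $u\in C^{1,\gamma}_{loc}(\Omega)$ for some $\gamma=\gamma(n,\lambda,\Lambda,p)\in(0,1)$, and for every open set $U\Subset\Omega$
\begin{equation}\label{est}
[u]_{1+\gamma;U}\le c\left(\nr{u}_{L^{\infty}(\Omega)}+\nr{f}_{L^{\infty}(\Omega)}^{\frac{1}{1+p}}\right),
\end{equation}
where $c=c(n,\lambda,\Lambda,p,\dist(U,\partial\Omega))$.
\end{theorem}

The estimate in \cite{df} has an additional $1$ inside the parentheses and a constant depending also on $q$, so it follows from \eqref{est}. From \eqref{eq} we retain only that
\begin{equation}\label{ineq}
\snr{Du}^{p}\,\snr{F(D^{2}u)}\le\mu
\end{equation}
with $\mu=\nr{f}_{L^\infty(\Omega)}$, in the viscosity sense explained in Section \ref{mass}. The main step is to bound the distance between a Lipschitz solution of \eqref{ineq} and its $F$-harmonic replacement by a power of $\mu$.

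\begin{theorem}\label{app}
Assume \eqref{ell}, and let $p>0$ and $0<\mu\le1$. Let $u$ be $1$-Lipschitz in $\bar B_{2}$ and satisfy \eqref{ineq} in $B_{2}$. If $h\in C(\bar B_{1})$ is a viscosity solution of $F(D^{2}h)=0$ in $B_{1}$ with $h=u$ on $\partial B_{1}$, then
\begin{equation*}
\nr{u-h}_{L^{\infty}(B_{1})}\le c(\lambda,\Lambda)\,\mu^{\frac{1}{1+3p}}.
\end{equation*}
\end{theorem}

The prototype of Theorem \ref{reg} is the case $a\equiv0$, due to Imbert and Silvestre \cite{is}. The optimal exponent was found in \cite{art} for $a\equiv 0$ and in \cite{dsr} for \eqref{eq}. More general degeneracies and unbounded data are treated in \cite{bbll} and \cite{kile}. The proofs in \cite{is,df,bbll,kile} follow a common plan. One subtracts an affine function from $u$ at each scale, which turns $\snr{Du}$ into $\snr{\xi+Du}$ with an uncontrolled vector $\xi$. One then proves a modulus of continuity that is uniform in $\xi$, by separate arguments for large and small $\snr{\xi}$, and extracts a limit from a sequence of counterexamples. Finally one shows, again by cases, that the limit solves a uniformly elliptic equation even where the degenerate factor vanishes.

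Theorem \ref{app} makes this plan unnecessary. The rescaling $u(rx)/r$ preserves the Lipschitz constant and multiplies $\mu$ by $r$. Hence a Lipschitz solution lies within $cr^{1+1/(1+3p)}$ of an $F$-harmonic function in every ball of radius $r$, whatever its slope. Affine functions are then subtracted only from the $F$-harmonic function, whose equation is unaffected. Besides Theorem \ref{app} and a routine iteration, we need only the Lipschitz estimate for $u$ itself. The results we quote are the theorem on sums and the classical existence and regularity theory for $F(D^{2}h)=0$.

We have not found Theorem \ref{app}, or this route to Theorem \ref{reg}, in the literature, but the tools are well known. The Lipschitz estimate is the argument of Ishii and Lions \cite{il}, in a form close to \cite{is}; see also \cite{bd}. Replacing an equation by two inequalities is a familiar device, used for instance in \cite{je}. The iteration is that of Campanato \cite{cam} and Caffarelli \cite{caf}. Theorem \ref{app} is proved with the penalization $\snr{x-y}^{4}$ from the theory of mean curvature flow \cite{cgg,es}. Juutinen, Lindqvist and Manfredi \cite{jlm} used such penalizations to show that, when one compares with a strict supersolution, the two maximum points are distinct, so that the test gradient is not zero. We quantify their observation to bound the test gradient from below. For related quantitative stability results for parabolic equations, see \cite{kuli}.

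Section \ref{pre} fixes the setting and states the quoted results. Section \ref{lip} contains the Lipschitz estimate, and Section \ref{locreg} the proofs of Theorems \ref{app} and \ref{reg}.

\section{Preliminaries}\label{pre}

\subsection{Notation}
We write $B_{\rr}(x_{0})$ for an open ball, $B_{\rr}:=B_{\rr}(0)$, and $\mathcal{S}(n)$ for the symmetric $n\times n$ matrices. The letter $\ell$ always denotes an affine function. The letter $c$ denotes a positive constant that may change from line to line and, unless stated otherwise, depends only on $n,\lambda,\Lambda,p$. As in \cite{df},
\begin{equation*}
[u]_{1+\gamma;U}:=\sup_{\rr>0,\,x\in U}\rr^{-(1+\gamma)}\inf_{\ell}\nr{u-\ell}_{L^{\infty}(B_{\rr}(x)\cap U)}.
\end{equation*}
When $U$ is a ball, this is equivalent to the usual H\"older seminorm $[Du]_{0,\gamma;U}$.

\subsection{On uniformly elliptic operators}
The operator $F\colon\mathcal{S}(n)\to\R$ satisfies, with constants $0<\lambda\le\Lambda$,
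\begin{equation}\label{ell}
F(0)=0,\qquad \lambda\tr B\le F(A)-F(A+B)\le\Lambda\tr B\quad\mbox{for all }A,B\in\mathcal{S}(n),\ B\ge0.
\end{equation}
Thus $F$ is continuous and decreasing, and the model case is $F(D^{2}u)=-\Delta u$.

A \emph{superjet} of a continuous function $v$ at $x$ is a pair $(D\varphi(x),D^{2}\varphi(x))$, where $\varphi\in C^{2}$ and $v-\varphi$ has a local maximum at $x$. A \emph{limiting superjet} at $x$ is a limit of superjets at points $x_{j}\to x$. Subjets and limiting subjets are defined with local minima. A viscosity solution of $G(x,Dv,D^{2}v)=0$ is a continuous function for which $G\le0$ on superjets and $G\ge0$ on subjets. We use the theorem on sums in the following form.

\begin{proposition}[{\cite[Theorem 3.2]{cil}}]\label{sums}
Let $v$ and $w$ be continuous near $\bar x$ and $\bar y$, and let $\phi$ be $C^{2}$ near $z:=\bar x-\bar y$. Suppose that $v(x)-w(y)-\phi(x-y)$ has a local maximum at $(\bar x,\bar y)$, and set $\xi:=D\phi(z)$, $Z:=D^{2}\phi(z)$. Then for every $\delta>0$ there are a limiting superjet $(\xi,X)$ of $v$ at $\bar x$ and a limiting subjet $(\xi,Y)$ of $w$ at $\bar y$ such that
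\begin{equation}\label{mat}
X\zeta\cdot\zeta-Y\eta\cdot\eta\le(Z+\delta I)(\zeta-\eta)\cdot(\zeta-\eta)\qquad\mbox{for all }\zeta,\eta\in\R^{n}.
\end{equation}
In particular, $X\le Y$ (take $\zeta=\eta$) and $Y\ge-Z-\delta I$ (take $\zeta=0$).
\end{proposition}

The statement in \cite{cil} gives \eqref{mat} with $Z+2\varepsilon Z^{2}$ in place of $Z+\delta I$, for any $\varepsilon>0$. We have chosen $\varepsilon$ so that $2\varepsilon Z^{2}\le\delta I$.

\subsection{Main assumptions}\label{mass}
The data of \eqref{eq} satisfy
\begin{equation}\label{ass}
0<p\le q,\qquad 0\le a(\cdot)\in C(\Omega),\qquad f\in C(\Omega).
\end{equation}
We say that a continuous function $u$ satisfies \eqref{ineq} in an open set if, at each of its points,
\begin{equation}\label{jets}
\begin{cases}
\ \snr{\xi}^{p}F(X)\le\mu&\mbox{for every limiting superjet }(\xi,X)\mbox{ of }u,\\
\ \snr{\xi}^{p}F(Y)\ge-\mu&\mbox{for every limiting subjet }(\xi,Y)\mbox{ of }u.
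\end{cases}
\end{equation}
A viscosity solution of \eqref{eq} satisfies \eqref{ineq} with $\mu=\nr{f}_{L^{\infty}(\Omega)}$. Indeed, let $(\xi,X)$ be a superjet at $x$. If $F(X)\le0$ there is nothing to check, and otherwise
\[
\snr{\xi}^{p}F(X)\le\left[\snr{\xi}^{p}+a(x)\snr{\xi}^{q}\right]F(X)\le f(x).
\]
Subjets are symmetric, and both inequalities pass to limiting jets because $F$ is continuous. Neither $a(\cdot)$ nor $q$ will appear again.

\subsection{The homogeneous problem}
Viscosity solutions of $F(D^{2}h)=0$ are called \emph{$F$-harmonic}. If $h$ is $F$-harmonic, so is $h-\ell$.

\begin{proposition}\label{har}
Assume \eqref{ell}.
\begin{itemize}
\item[(i)] For every $g\in C(\partial B_{1})$ there is an $F$-harmonic function $h\in C(\bar B_{1})$ in $B_1$ with $h=g$ on $\partial B_{1}$.
\item[(ii)] There are $\alpha\in(0,1)$ and $c_{0}\ge1$, depending only on $n,\lambda,\Lambda$, such that every $F$-harmonic function $h$ in $B_{1}$ satisfies
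\[
\inf_{\ell}\nr{h-\ell}_{L^{\infty}(B_{\sigma})}\le c_{0}\,\sigma^{1+\alpha}\inf_{\ell}\nr{h-\ell}_{L^{\infty}(B_{1})}\qquad\mbox{for }0<\sigma\le\tfrac12.
\]
\end{itemize}
\end{proposition}

Part (i) is Perron's method; see \cite[Theorem 1.1]{ckls}. Part (ii) is the interior $C^{1,\alpha}$ estimate \cite[Corollary 5.7]{caca}, applied to $h-\ell$.

\section{Lipschitz continuity}\label{lip}

\subsection{Scaling}\label{scal}
Suppose that $u$ satisfies \eqref{ineq}, and let $r,K>0$. Then $u(x_{0}+rx)/K$ satisfies \eqref{ineq} with $F$ and $\mu$ replaced by
\begin{equation}\label{scaling}
\bar F(X):=\frac{r^{2}}{K}F\Big(\frac{K}{r^{2}}X\Big)\qquad\mbox{and}\qquad\bar\mu:=\frac{r^{p+2}}{K^{p+1}}\,\mu.
\end{equation}
Likewise $-u$ satisfies \eqref{ineq} with the operator $-F(-X)$ and the same $\mu$. Both new operators obey \eqref{ell} with the same $\lambda,\Lambda$.

\subsection{The Lipschitz estimate}
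\begin{lemma}\label{liplem}
Let $u\in C(\bar B_{1})$ satisfy $\snr{u}\le1$ and \eqref{ineq} in $B_{1}$ with $\mu=1$. Then $u$ is $L$-Lipschitz in $\bar B_{1/2}$, where $L:=(5+128n\Lambda)/\lambda\ge128$.
\end{lemma}

\begin{proof}
Let $\omega(t):=t-t^{2}/8$. On $[0,2]$ we have $t/2\le\omega\le t$, $\omega'\ge1/2$ and $\omega''=-1/4$. Fix $y_{0}\in\bar B_{1/2}$. It suffices to show that
\[
\Phi(x,y):=u(x)-u(y)-32\snr{y-y_{0}}^{2}-L\omega(\snr{x-y})\le0\qquad\mbox{on }\bar B_{1}\times\bar B_{1},
\]
since $y=y_{0}$ then gives $u(x)-u(y_{0})\le L\snr{x-y_{0}}$.

Suppose that $\Phi$ has a positive maximum at $(\bar x,\bar y)$. Then $z:=\bar x-\bar y\ne0$. Since $\snr{u}\le1$, we also have $\snr{\bar y-y_{0}}<1/4$ and $\snr{z}<4/L<1/4$, so $\bar x,\bar y\in B_{1}$. Apply Proposition \ref{sums} with
\[
v=u,\qquad w=u+32\snr{\,\cdot-y_{0}}^{2},\qquad\phi=L\omega(\snr{\,\cdot\,}),\qquad\delta=L/8.
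\]
Then $(\xi,X)$ is a limiting superjet of $u$, and $(\xi-64(\bar y-y_{0}),Y-64I)$ is a limiting subjet of $u$. Both gradients have length at least $L/2-16\ge1$. So \eqref{jets} gives $F(X)\le1$ and $F(Y-64I)\ge-1$, and by \eqref{ell}
\begin{equation}\label{up}
F(X)-F(Y)\le2+64n\Lambda.
\end{equation}
On the other hand, $e:=z/\snr{z}$ satisfies $Ze\cdot e=-L/4$, and \eqref{mat} with $\zeta=e$, $\eta=-e$ gives $(Y-X)e\cdot e\ge L/2$. Since $Y-X\ge0$,
\[
F(X)-F(Y)\ge\lambda\tr(Y-X)\ge\lambda L/2.
\]
By the choice of $L$, this contradicts \eqref{up}.
\end{proof}

\section{$C^{1,\gamma}$-local regularity}\label{locreg}

We begin with the comparison estimate. The idea is that a strict supersolution cannot be touched from below near the flat vertex of a quartic. The contact therefore takes place where the gradient has a definite size, and there \eqref{ineq} is not degenerate.

\subsection{Proof of Theorem \ref{app}}
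Replacing $u$, $h$, $F(X)$ by $-u$, $-h$, $-F(-X)$, we see that it is enough to bound $u-h$ from above. Set
\[
\rr:=\mu^{\frac{1}{1+3p}}\le1,\qquad M:=\frac{7\Lambda+1}{\lambda},\qquad w(y):=h(y)+M\rr\,(1-\snr{y}^{2}).
\]
Let $(\bar x,\bar y)$ maximize
\[
\Phi(x,y):=u(x)-w(y)-\rr^{-3}\snr{x-y}^{4}\qquad\mbox{over }\bar B_{2}\times\bar B_{1},
\]
and put $z:=\bar x-\bar y$. From $\Phi(\bar x,\bar y)\ge\Phi(\bar y,\bar y)$ we get $\rr^{-3}\snr{z}^{4}\le u(\bar x)-u(\bar y)\le\snr{z}$, so that $\snr{z}\le\rr$.

We claim that $\bar y\in\partial B_{1}$. If not, then $\bar y\in B_{1}$ and $\bar x\in B_{2}$, and Proposition \ref{sums} applies with $v=u$, $\phi=\rr^{-3}\snr{\,\cdot\,}^{4}$ and $\delta=\rr$. Here
\[
\snr{\xi}=4\rr^{-3}\snr{z}^{3},\qquad Z\le12\rr^{-3}\snr{z}^{2}I.
\]
The pair $(\xi+2M\rr\bar y,\,Y+2M\rr I)$ is a limiting subjet of $h$, so $F(Y+2M\rr I)\ge0$. Together with $X\le Y$ and \eqref{ell}, this gives
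\begin{equation}\label{low}
F(X)\ge F(Y)\ge2n\lambda M\rr=n(14\Lambda+2)\rr.
\end{equation}
Since $Y\ge-Z-\rr I$ and $F(0)=0$, we also have
\[
F(Y)\le n\Lambda\left(12\rr^{-3}\snr{z}^{2}+\rr\right).
\]
The last two displays force $\snr{z}\ge\rr^{2}$, and hence $\snr{\xi}\ge\rr^{3}$. Now \eqref{jets} and \eqref{low} yield
\[
\mu\ge\snr{\xi}^{p}F(X)\ge\rr^{3p}\cdot2\rr=2\mu.
\]
This contradiction proves the claim.

Therefore $w(\bar y)=u(\bar y)$, and $\max\Phi\le u(\bar x)-u(\bar y)\le\snr{z}\le\rr$. For every $y\in B_{1}$ we conclude that
\[
u(y)-h(y)\le\Phi(y,y)+M\rr\le(1+M)\rr.
\]
This proves Theorem \ref{app}.\qed

\subsection{Proof of Theorem \ref{reg}}
With $\alpha$ as in Proposition \ref{har}, let
\[
\gamma:=\min\left\{\frac{\alpha}{2},\frac{1}{1+3p}\right\}.
\]

\begin{lemma}\label{iter}
Let $\bar u$ be $1$-Lipschitz in $\bar B_{2}$ and satisfy \eqref{ineq} in $B_{2}$ with $\mu=1$. Then
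\[
E(r):=\frac1r\inf_{\ell}\nr{\bar u-\ell}_{L^{\infty}(B_{r})}\le c\,r^{\gamma}\qquad\mbox{for }0<r\le1.
\]
\end{lemma}

\begin{proof}
The function $u_{r}(x):=\bar u(rx)/r$ is $1$-Lipschitz in $\bar B_{2}$. By \eqref{scaling}, it satisfies \eqref{ineq} with $\mu=r$ and the operator $F_{r}(X):=rF(X/r)$. Let $h_{r}$ be $F_{r}$-harmonic in $B_{1}$ with $h_{r}=u_{r}$ on $\partial B_{1}$, as in Proposition \ref{har}(i). By Theorem \ref{app},
\begin{equation}\label{close}
\nr{u_{r}-h_{r}}_{L^{\infty}(B_{1})}\le c\,r^{\gamma}.
\end{equation}
For $0<\sigma\le1$ we have $\sigma E(\sigma r)=\inf_{\ell}\nr{u_{r}-\ell}_{L^{\infty}(B_{\sigma})}$. Proposition \ref{har}(ii) and two uses of \eqref{close} therefore give
\[
\sigma E(\sigma r)\le c_{0}\sigma^{1+\alpha}\left(E(r)+c\,r^{\gamma}\right)+c\,r^{\gamma}\qquad\mbox{for }0<\sigma\le\tfrac12.
\]
Fix $\sigma\le 1/2$ with $c_{0}\sigma^{\alpha-\gamma}\le1/2$. The numbers $e_{k}:=\sigma^{-k\gamma}E(\sigma^{k})$ satisfy $e_{0}\le1$ and $e_{k+1}\le e_{k}/2+c$, so $e_{k}\le c$ for all $k$. Finally, if $\sigma^{k+1}<r\le\sigma^{k}$, then $E(r)\le\sigma^{-1}E(\sigma^{k})\le c\,r^{\gamma}$.
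\end{proof}

Now let $u$ and $U$ be as in Theorem \ref{reg}, and set
\[
K:=\nr{u}_{L^{\infty}(\Omega)}+\nr{f}_{L^{\infty}(\Omega)}^{\frac{1}{1+p}},\qquad d:=\tfrac12\min\{1,\dist(U,\partial\Omega)\}.
\]
We may assume $0<K<\infty$. If $K=0$ then $u\equiv0$. If $K=\infty$ then \eqref{est} is void, and local regularity follows by applying the theorem in relatively compact subdomains.

Fix $x_{0}\in U$. By Sections \ref{mass} and \ref{scal}, the function $v(x):=u(x_{0}+dx)/K$ satisfies the hypotheses of Lemma \ref{liplem}. Hence $\bar u(x):=v(x/4)/L$ satisfies those of Lemma \ref{iter}. Scaling back, we obtain
\[
\inf_{\ell}\nr{u-\ell}_{L^{\infty}(B_{\rr}(x_{0})\cap U)}\le cK\left(\frac{\rr}{d}\right)^{1+\gamma}
\]
for $\rr\le d/4$. For $\rr>d/4$ the same bound holds with $\ell=0$. This is \eqref{est}, and Theorem \ref{reg} is proved.\qed

\begin{remark}
Although Theorem \ref{reg} does not require it, repeating the argument gives every exponent below $\min\{\alpha,\gamma_{*}\}$, where $\gamma_{*}:=1/(1+p)$, with $c$ depending also on the exponent. This includes all the exponents produced by the proof in \cite{df}.

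Suppose that \eqref{est} is known for some $\gamma<\gamma_{*}$. After dividing $\bar u$ by a further constant, we may assume that $[D\bar u]_{0,\gamma;B_{2}}\le1$, so that $\snr{Du_{r}-Du_{r}(0)}\le2r^{\gamma}$ in $B_{2}$. Set
\[
\theta:=1-(1+p)\gamma>0,\qquad\gamma':=\gamma+\frac{\theta}{1+3p}.
\]
If $\snr{Du_{r}(0)}\le3r^{\gamma}$, then Theorem \ref{app} applies to $u_{r}/(5r^{\gamma})$ with $\mu=r^{\theta}$, and gives $\snr{u_{r}-h_{r}}\le cr^{\gamma'}$. Otherwise $\snr{Du_{r}}\ge r^{\gamma}$ in $B_{2}$, so $\snr{F_{r}(D^{2}u_{r})}\le r^{1-p\gamma}=r^{\gamma+\theta}\le r^{\gamma'}$ in the viscosity sense. The usual comparison principle \cite{cil}, with barriers $h_{r}\pm cr^{\gamma'}(1-\snr{x}^{2})$, then gives the same bound.

Thus \eqref{close} holds with $\gamma'$ in place of $\gamma$, and the proof of Lemma \ref{iter} yields every exponent that is at most $\gamma'$ and less than $\alpha$. Since $\gamma_{*}-\gamma'=\frac{2p}{1+3p}(\gamma_{*}-\gamma)$, finitely many steps suffice. This argument does not reach the endpoint $\gamma_{*}$ when $\gamma_{*}<\alpha$; for that case see \cite{art,dsr}.
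\end{remark}

\end{document}
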